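# Counting Preference Types: A Dimension Law for Revealed-Preference Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Revealed-preference methods measure heterogeneity by splitting consumers into groups whose pooled choices satisfy GARP. We determine how many groups are needed and what they reveal. Take $n$ consumers, $M$ goods and a fixed number $N$ of random budgets per consumer. For an arbitrary distribution of regular preferences, we characterise the share of consumers that $K$ types can rationalise, up to a constant factor in $K$. If choices given budgets have dimension $D$, the number of types needed for any fixed share grows like $n^{D/(D+M+1)}$. For a $d$-dimensional family of preferences, the exact minimum has order $\min\{n,(nN^2)^{d/(d+M+1)}\}$, uniformly in $n$ and in $N$ above an identification threshold. Once $N$ exceeds a constant, every near-minimal partition groups consumers whose parameters agree to within order $(nN^2)^{-1/(d+M+1)}$, apart from a small share. This resolution is optimal.

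## 1 Introduction

The number of types that a revealed-preference partition reports depends on the sample as well as on the population. Crawford and Pendakur (2013) found that four or five utility functions rationalise a cross-section of 500 observations. Castillo and Freer (2018) found 131 types among 1,182 experimental subjects. Seror (2026) averages such partitions into a co-typing kernel and proves that it recovers finitely many latent types, assuming that the kernel has a stable, nondegenerate limit. Two questions come before all of these exercises. What does the number of groups estimate? And when tastes vary continuously, do members of a group have similar preferences?

We answer both from assumptions on preferences and budgets alone. The starting point is a calculation. Two consumers whose demands differ by $\varepsilon$ violate revealed preference on a random pair of budgets with probability of order $\varepsilon^{M+1}$. A member of a group of size $k$ faces about $kN^2$ such comparisons, so the group can tolerate taste differences with $kN^2\varepsilon^{M+1}\approx1$. Covering $d$ dimensions of tastes at this resolution takes $K\approx\varepsilon^{-d}$ groups. Setting $kK=n$ gives $K\approx(nN^2)^{d/(d+M+1)}$. The difficulty is that a minimal partition is chosen after seeing the data, and may use any utility functions, however irregular. We prove that this freedom gains only a constant factor.

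Theorem 1 treats every distribution of regular preferences, including infinite-dimensional ones. It expresses the share of consumers explained by $K$ types through the probability that two consumers would choose almost alike on the same budgets. As a consequence, the growth exponent of the number of types identifies the dimension of heterogeneity. Theorem 2 gives the order of the exact minimum for finite-dimensional families, jointly in sample size and panel length, with no logarithmic loss. Theorem 3 shows that near-minimal partitions recover continuously distributed preferences at a sharp resolution. It applies to Seror's Houtman–Maks rule and needs no limiting kernel or rank condition on that kernel.

The partition approach has been developed by Crawford and Pendakur (2013), Cosaert (2019) and Cherchye, Saelens and Tuncer (2024). Kalai, Rubinstein and Spiegler (2002) count the orderings needed to explain an abstract choice function. Liang (2019) and Kops et al. (2026) identify finitely many types on finite sets of alternatives. Crawford and Tian (2026) show that GARP loses power as the number of goods grows with the number of observations fixed. We know of no earlier result on the growth of the number of types under continuous heterogeneity. Our lower bounds adapt the change of variables of Minty (1962) and the container idea of Kleitman and Winston (1982). They are also related to entropy bounds on the number of random points that one curve can fit (Arias-Castro et al., 2005). Our upper bounds use random codebooks, as in rate-distortion theory, and a multiscale cluster decomposition in the spirit of Bravyi and Haah (2013).

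## 2 Set-up and Definitions

There are $M\ge2$ goods. Prices are divided by expenditure, so an observation is a pair $(p,q)$ with $p\cdot q=1$. We call $p$ a *budget*. Budgets lie in a compact box $B\subset\mathbb R^M_{++}$ with nonempty interior. Let $\Omega$ be the set of observations with $p\in B$ and $q\ge0$.

### Revealed Preference Conditions

**Definition 1 (GARP).** The observation $(p,q)$ is directly revealed preferred to $(p',q')$ if $p\cdot q'\le1$, and strictly so if $p\cdot q'<1$. A dataset satisfies GARP if no cycle of these relations contains a strict one. Two observations *conflict* if each is strictly directly revealed preferred to the other.

By Afriat (1967), a finite dataset satisfies GARP exactly when one continuous, increasing, concave utility function rationalises it.

**Definition 2 (Number of types).** A set of consumers is *consistent* if its pooled data satisfy GARP. In a sample of $n$ consumers:

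- $K_n$ is the least number of consistent sets that partition the sample;
- $\Gamma_n(K)$ is the largest share of the sample covered by $K$ consistent sets;
- $K_n(\alpha)$, for $\alpha\in(0,1)$, is the least $K$ with $\Gamma_n(K)\ge1-\alpha$.

**Definition 3 (Regular demand).** Fix $L,\kappa>0$. A map $y:B\to\mathbb R^M$ with $p\cdot y(p)=1$ is *regular* if it is bounded by $L$, is $L$-Lipschitz, and admits a function $V:B\to\mathbb R$ such that
$$V(p)\le V(p')\quad\Longrightarrow\quad p\cdot y(p')\ge1+\kappa|p-p'|^2.\tag{1}$$

Here $V$ is indirect utility, and (1) says that substitution effects do not vanish. It follows from Roy's identity whenever $V$ is $C^2$, has strictly negative gradient, and is strongly convex on $B$ after an increasing transformation. Cobb–Douglas and CES demands with parameters in a compact interior set are examples. Data generated by one regular demand satisfy GARP, since $V$ falls strictly along every revealed-preference link between distinct budgets.

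**Assumption 1 (Preferences).** The demands $x_1,\dots,x_n$ are i.i.d. from a Borel probability measure $\mu$ carried by the nonnegative regular demands.

**Assumption 2 (Budgets).** Consumer $i$ is observed at budgets $b_i=(b_{i1},\dots,b_{iN})$ and chooses $x_i(b_{is})$. The budgets are i.i.d., independent of the demands, with a density on $B$ lying between two positive constants.

The letters $c,C$ denote positive constants that may change from line to line. They depend on the constants in the assumptions, and on $n$ or $N$ only where stated. We write $X\asymp_p Y$ if both $X/Y$ and $Y/X$ are bounded in probability.

## 3 The Number of Types in an Arbitrary Population

### 3.1 Local mass and main result

For a consumer with demand $x$ and budgets $b$, define the *local mass*
$$m_\varepsilon(x,b)=\mu\Big\{y:\max_{s\le N}|y(b_s)-x(b_s)|\le\varepsilon\Big\}.$$
This is the share of the population that would choose within $\varepsilon$ of her on her own budgets. For real $K>0$, put
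$$F_n(K)=\Pr\big\{m_\varepsilon(x,b)\ge1/K\big\},\qquad\text{where }\varepsilon=(K/n)^{1/(M+1)}.$$
The function $F_n$ is nondecreasing. Its definition involves neither revealed preference nor any optimisation.

**Theorem 1 (Coverage by $K$ types).** *Under Assumptions 1–2, for every $N$ and $\eta\in(0,1)$ there is a constant $C$ such that, for all $\mu$ and all integers $n,K\ge1$,*
$$F_n(K/C)-\eta\;\le\;\mathbb E\,\Gamma_n(K)\;\le\;F_n(CK)+\eta.$$

All proofs are in the Appendix. The intuition is that a block of $n/K$ consumers pins down demand to accuracy $\varepsilon=(K/n)^{1/(M+1)}$. A consumer can then be accommodated if roughly a share $1/K$ of the population behaves like her at that accuracy. Consumers who are much rarer cannot be accommodated in large numbers by any $K$ utility functions.

### 3.2 The dimension law

**Corollary 1 (Dimension law).** *Fix $N$ and $\alpha\in(0,1)$, and write $\gamma(D)=D/(D+M+1)$. Under Assumptions 1–2:*

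1. *For every $\mu$, $K_n(\alpha)=O_p\big(n^{\gamma(N(M-1))}\big)$.*
2. *If $\log m_\varepsilon/\log\varepsilon\to D$ in probability as $\varepsilon\to0$, then*
$$\frac{\log K_n(\alpha)}{\log n}\xrightarrow{p}\gamma(D),\qquad\text{equivalently}\qquad\frac{(M+1)\log K_n(\alpha)}{\log\big(n/K_n(\alpha)\big)}\xrightarrow{p}D.$$
3. *If $m_\varepsilon\asymp_p\varepsilon^D$ as $\varepsilon\to0$, then $K_n(\alpha)\asymp_p n^{\gamma(D)}$.*

Countably many types give $D=0$. If the $N$ choices, given budgets, have a density on a $D$-dimensional manifold, item 3 applies by Lebesgue differentiation. If they have a joint density on the product of the budget planes, then $D=N(M-1)$.

Item 1 shows that the number of types is small relative to the sample in *every* population. A low count is therefore not in itself evidence of a few underlying preferences. The information about heterogeneity lies in how fast the count grows.

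## 4 Finite-Dimensional Heterogeneity

### 4.1 Assumption and main result

We now require every consumer to be rationalised and let the panel length vary.

**Assumption 3 (Family of preferences).** Demands are $x_i=x_{\theta_i}$, where $\theta_i$ has a density lying between two positive constants on a compact convex set $\Theta\subset\mathbb R^d$ with nonempty interior, $d\ge1$. The map $(\theta,p)\mapsto x_\theta(p)$ is $C^2$ near $\Theta\times B$, and
$$\max_{p\in B}|x_\theta(p)-x_{\theta'}(p)|\ge c|\theta-\theta'|.$$

Let $N_0$ be the least $N$ for which $\theta\mapsto(x_\theta(p_1),\dots,x_\theta(p_N))$ has a Jacobian of rank $d$ at some interior parameter and some budgets. No parameter direction leaves demand unchanged to first order at all budgets. Each additional budget can thus be chosen to raise the rank, and $N_0\le d$. For Cobb–Douglas preferences, $d=M-1$ and $N_0=1$. Define
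$$h=(nN^2)^{-1/(d+M+1)},\qquad\Psi=\min\{n,h^{-d}\}.$$

**Theorem 2 (Exact number of types).** *Under Assumptions 1–3, $\mathbb E K_n\le C\Psi$ for all $n$ and $N$. For every $\eta\in(0,1)$ there is $c_\eta>0$ such that $\Pr(K_n\ge c_\eta\Psi)\ge1-\eta$ for all $n$ and all $N\ge N_0$. Hence, uniformly over this range,*
$$K_n\asymp_p\min\big\{n,\;(nN^2)^{d/(d+M+1)}\big\}.$$

Doubling the panel length has the same effect on the order as quadrupling the sample. With two goods and continuously distributed Cobb–Douglas tastes, as in one of Seror's simulations, the order is $\min\{n,(nN^2)^{1/4}\}$.

The method also settles the cross-sectional problem of Crawford and Pendakur for continuously distributed data, with no assumption on behaviour.

**Corollary 2 (Cross-sections).** *Let $N=1$ and let the observations be i.i.d. in $\Omega$, with a bounded joint density of budgets and expenditure shares. Then*
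$$K_n\asymp_p n^{(M-1)/(2M)}.$$
*Given a bound on the density, a partition of this order can be computed in polynomial time.*

This covers the random choices of Bronars (1987). A rational population with full-dimensional heterogeneity needs the same order of types as a population that chooses at random.

### 4.2 Recovery of preferences

**Theorem 3 (Resolution of consistent groups).** *Let Assumptions 1–3 hold.*

1. *(Near-minimal partitions.) For every $A\ge1$ and $\eta\in(0,1)$ there are constants $R$ and $N_1$ with the following property. For all $n$ and all $N\ge N_1$, with probability at least $1-\eta$, every family of at most $A\Psi$ disjoint consistent sets has centres in $\Theta$, one per set, such that at most $\eta n$ of its members are farther than $Rh$ from their centre.*
2. *(All consistent sets.) For all $n\ge2$ and all $N$, with probability at least $1-1/n$, every consistent set $S$ satisfies*
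$$H(S):=\frac1{|S|^2}\sum_{i,j\in S}\min\big\{1,\;|S|\,N\,|\theta_i-\theta_j|^{M+1}\big\}\le\frac{C\log n}{N}.$$

In item 1, a panel length that does not grow with $n$ is enough. When $\Psi=o(n)$, no partition into $O(\Psi)$ groups has resolution $o(h)$, by inequality (7) in the Appendix.

Item 2 applies to any partition rule. When $N/\log n$ is large, most pairs in a block of size $k$ are within order $(\log n/(kN^2))^{1/(M+1)}$ of each other.

### 4.3 Consequences for the co-typing kernel

Let $\delta_{ij}$ indicate that a rule puts $i$ and $j$ in the same consistent block. Seror's kernel averages $\delta_{ij}$ over subsamples of a panel. If the subsamples are drawn without replacement, each has the law studied here, so bounds in expectation pass to the average. His *Houtman–Maks rule* repeatedly removes a largest consistent set (Houtman and Maks, 1985). Define the normalised kernel $\tilde\delta_{ij}=\delta_{ij}/\sum_l\delta_{il}$.

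**Corollary 3 (Co-typing under continuous heterogeneity).** *Let Assumptions 1–2 hold.*

1. *Fix $N$, and suppose that the law of the $N$ choices given budgets is almost surely atomless. For every partition rule, $\mathbb E\big[n^{-2}\sum_{i,j}\delta_{ij}\big]\to0$.*
2. *Add Assumption 3 and use the Houtman–Maks rule. For every $\eta>0$ there are $R$ and $N_1$ such that, for all $n$ and all $N\ge N_1$,*
$$\mathbb E\Big[\frac1n\sum_{i,j}\tilde\delta_{ij}\,\mathbf 1\{|\theta_i-\theta_j|>Rh\}\Big]\le\eta.$$
*If $\Psi=o(n)$, the weight on the diagonal vanishes: $\mathbb E\big[n^{-1}\sum_i\tilde\delta_{ii}\big]\to0$.*

By item 1, the only possible type-level limit of the raw kernel is zero. Seror's joint-rationality gap, the difference between pairwise compatibility and co-typing, then approaches pairwise compatibility itself, however small the dispersion of tastes. Item 2 shows where the information remains. After normalisation, the kernel averages over consumers with nearby preferences, with bandwidth $h$.

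### 4.4 Discussion

**The role of transitivity.** Our lower bounds use only conflicts between two observations, while our upper bounds construct groups satisfying full GARP. All three theorems therefore also hold for groups that are merely free of conflicts. Longer cycles do not change the order of the number of types. That order comes from the accumulation of bilateral comparisons.

**Scope of the results.** Prices must vary continuously. With $J$ common price vectors and $N=1$, grouping by price vector always gives at most $J$ types, so our asymptotics do not describe a scanner panel with a fixed list of common prices. Consumers optimise exactly, except in Corollary 2. We determine orders and not leading constants. Finally, $h$ is the resolution of GARP partitions, which use no knowledge of the family $x_\theta$.

## 5 Conclusion

Under continuous heterogeneity, a revealed-preference partition covers the distribution of preferences at a resolution set by the amount of data. The growth of the number of blocks identifies the dimension of heterogeneity. In finite-dimensional families, the blocks of a near-minimal partition are neighbourhoods in the space of preferences. It remains open whether the fast sequential rule used in applications attains the optimal order, and how the laws change under optimisation error.

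# Appendix

## A The Geometry of Consistent Data

Let $y$ be regular. Call budgets $p,p'$ *$(y,\varepsilon)$-close* if
$$|p-p'|\le\varepsilon/\kappa\quad\text{and}\quad\min\big\{|(p-p')\cdot y(p)|,\,|(p-p')\cdot y(p')|\big\}\le\varepsilon^2/\kappa.$$

**Lemma A.1 (Ordering).** *The budgets that are $(y,\varepsilon)$-close to a given budget have volume at most $C\varepsilon^{M+1}$. If every observation of a dataset satisfies $|q-y(p)|\le\varepsilon$, and no two observations have $(y,\varepsilon)$-close budgets, then the dataset satisfies GARP.*

*Proof.* Since $y$ is Lipschitz, closeness gives $|(p-p')\cdot y(p')|\le C\varepsilon^2$. Also $|y(p')|\ge1/|p'|\ge c$. So $p$ lies in a slab of width $C\varepsilon^2$ inside a ball of radius $\varepsilon/\kappa$, which proves the first claim.

Suppose that $p\cdot q'\le1$ and $V(p)\le V(p')$. By (1), and because $p'\cdot(y(p')-q')=0$,
$$\kappa|p-p'|^2\le(p-p')\cdot y(p')=(p\cdot q'-1)+(p-p')\cdot(y(p')-q')\le\varepsilon|p-p'|.$$
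Thus $p$ and $p'$ are close. If no two budgets are close, $V$ falls strictly along every link between distinct observations, and there is no cycle. ∎

For $\omega=(p,q)$ and $\omega'=(p',q')$ in $\Omega$, define
$$\varrho(\omega,\omega')=\max\big\{|p-p'|,\;|q-q'|,\;|p\cdot q'-1|^{1/2},\;|p'\cdot q-1|^{1/2}\big\}.$$
This is a metric, because
$$p\cdot q''-1=(p\cdot q'-1)+(p'\cdot q''-1)+(p-p')\cdot(q''-q').$$

**Lemma A.2 (Containers).** *For each $\varepsilon\in(0,1]$ there is a family of at most $\exp(C\varepsilon^{-(M+1)})$ subsets of $\Omega$, called containers, with two properties. Each container is a union of at most $C\varepsilon^{-(M+1)}$ closed $\varrho$-balls of radius $\varepsilon$. Every dataset without conflicts lies in a container.*

*Proof.* *Step 1: doubling.* Map the ball of radius $r$ around $(p_0,q_0)$ into $[-1,1]^{2M+1}$ by
$$(p,q)\mapsto\Big(\frac{p-p_0}r,\frac{q-q_0}r,\frac{p\cdot q_0-1}{r^2}\Big).$$
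We have $p\cdot q'-1=(p-p')\cdot q_0+(p-p')\cdot(q'-q_0)$. So two points whose images are within $\tau\le1$ are at $\varrho$-distance at most $\sqrt{2\tau}\,r$. Hence, for fixed $\lambda$, a ball of radius $\lambda\varepsilon$ contains a bounded number of $\varepsilon$-separated points.

*Step 2: packing.* We show that an $\varepsilon$-separated set without conflicts has at most $C\varepsilon^{-(M+1)}$ points. To each observation attach $\nu=p/|p|$, $z=q-\nu$, and the set
$$Z=\{w\in\mathbb R^M:|w-z|\le r,\ |\nu\cdot(w-z)|\le r^2\},\qquad r\le1.$$
Each $Z$ has volume at least $cr^{M+1}$, and all lie in a fixed bounded region.

Take two observations that do not conflict, labelled so that $p\cdot q'\ge1$. If $Z$ and $Z'$ share a point $w$, then
$$\frac{p\cdot q'-1}{|p|}+\frac{|\nu-\nu'|^2}2=\nu\cdot(z'-z)=\nu\cdot(w-z)+\nu\cdot(z'-w)\le2r^2+r|\nu-\nu'|.$$
It follows that $|\nu-\nu'|\le4r$, that $0\le p\cdot q'-1\le Cr^2$, and that $|q-q'|\le6r$. Since $p=\nu/(\nu\cdot q)$ and $\nu\cdot q\ge c$, we also get $|p-p'|\le Cr$. Finally,
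$$p'\cdot q-1=-(p\cdot q'-1)-(p-p')\cdot(q-q').$$
Thus $\varrho(\omega,\omega')\le Cr$. For $r=c\varepsilon$ the sets $Z$ are therefore disjoint, and comparing volumes proves the claim.

*Step 3: counting.* For each $j\ge0$, fix a maximal $2^{-j}$-separated subset of $\Omega$. Given a dataset $\mathcal W$ without conflicts, let $\mathcal W_j$ consist of the points of this net within $2^{-j}$ of $\mathcal W$. Apply Step 2 to a maximal $2^{-j}$-separated subset of $\mathcal W$, and then Step 1. This gives $|\mathcal W_j|\le C2^{j(M+1)}$.

Every point of $\mathcal W_{j+1}$ is within $2^{1-j}$ of $\mathcal W_j$. By Step 1, given $\mathcal W_j$, there are at most $2^{C|\mathcal W_j|}$ possibilities for $\mathcal W_{j+1}$. There are boundedly many for $\mathcal W_0$. Choose $J$ with $2^{-J}\le\varepsilon<2^{1-J}$. Summing the exponents over $j\le J$ leaves at most $\exp(C\varepsilon^{-(M+1)})$ possibilities for $\mathcal W_J$. The balls of radius $\varepsilon$ around $\mathcal W_J$ cover $\mathcal W$. ∎

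Call a measurable set $E$ of pairs $(x,b)$ *$(\varepsilon,t)$-thin* if, for all $b$ and all $z_1,\dots,z_N$,
$$\mu\{x:(x,b)\in E,\ |x(b_s)-z_s|\le\varepsilon\text{ for all }s\}\le t.$$

**Lemma A.3 (Thin sets).** *Let $E$ be $(\varepsilon,t)$-thin.*

1. *If $\varepsilon=k^{-1/(M+1)}$, the probability that $k$ given consumers all lie in $E$ and form a consistent set is at most $(C_Nt)^k$.*
2. *For every $\eta\in(0,1)$ there is $c=c(\eta,N)>0$ with the following property. If $K\le n$, $\varepsilon=(K/n)^{1/(M+1)}$ and $Kt\le c$, then with probability at least $1-\eta$, no $K$ consistent sets together contain $\eta n$ or more consumers from $E$.*

*Proof.* An observation in the ball of radius $\varepsilon$ around $(p_0,q_0)$ has $|p-p_0|\le\varepsilon$, $|(p-p_0)\cdot q_0|\le\varepsilon^2$ and $|q-q_0|\le\varepsilon$. The first two conditions have probability at most $C\varepsilon^{M+1}$. Condition on the budgets and sum over $N$-tuples of balls. The probability that a consumer lies in $E$ and has all her observations in a given container is then at most
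$$(C\varepsilon^{-(M+1)})^N(C\varepsilon^{M+1})^N\,t=C_Nt.\tag{2}$$
Item 1 follows by a union bound over the $e^{Ck}$ containers.

For item 2, there are at most $\exp(CK\varepsilon^{-(M+1)})=e^{Cn}$ lists of $K$ containers. A given list captures $\eta n$ or more consumers from $E$ with probability at most $2^n(C_NKt)^{\eta n}$, provided $C_NKt\le1$. The product of these two bounds is at most $\eta$ when $Kt$ is small enough. ∎

## B Proofs

### Proof of Theorem 1

Constants in this proof may depend on $N$.

*Step 1: upper bound on coverage.* If $K>n$, then $F_n(CK)=1$ for large $C$, since bundles are bounded. Otherwise let $\varepsilon=(K/n)^{1/(M+1)}$ and $t=1/(CK)$. The set $E=\{m_{2\varepsilon}<t\}$ is $(\varepsilon,t)$-thin by the triangle inequality. For $C\ge2^{M+1}$, its complement has probability at most $F_n(CK)$. For large $C$, Lemma A.3(2) gives $\mathbb E\Gamma_n(K)\le F_n(CK)+2\eta$. Rescale $\eta$.

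*Step 2: cubes.* For the lower bound, fix a small $\tau\in(0,1)$ and put
$$\Lambda=1+\log(1/\tau),\qquad C=\Lambda/\tau,\qquad K_0=K/C.$$
If $K_0<1$, then $F_n(K_0)=0$. If $K_0>\tau n$, then $K\ge n$ and singletons suffice. So assume $1\le K_0\le\tau n$, and set $\varepsilon=(K_0/n)^{1/(M+1)}$ and $t=\tau/K_0$.

Partition $\mathbb R^{MN}$ into grid cubes of side $\varepsilon$. Given $b$, the *mass* of a cube is the $\mu$-probability that $x(b)=(x(b_s))_{s\le N}$ falls in it. If $m_\varepsilon(x,b)\ge1/K_0$, then the cube of $x(b)$ equals or touches a cube of mass at least $3^{-MN}/K_0$. At most $9^{MN}K_0$ cubes have this property. Those among them with mass below $t$ have total mass at most $9^{MN}\tau$. Hence a consumer's cube has mass at least $t$ with probability at least $F_n(K_0)-9^{MN}\tau$.

*Step 3: random references.* Draw $T=\lceil\log(1/\tau)/t\rceil$ independent demands $y_1,\dots,y_T$ from $\mu$. Then $Tt\le\Lambda$ and $T\le K$. Consider a consumer $(x,b)$ whose cube has mass $w\ge t$. She is *eligible* for $y_r$ if $y_r(b)$ lies in her cube and an independent coin with success probability $t/w$ succeeds. No other consumer is eligible for any reference. Two facts follow.

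- Given $x$ and $b$ with $w\ge t$, she is eligible for each reference independently with probability $t$. So she is eligible for none with probability at most $\tau$.
- Given $y_r$ and $b$, a consumer is eligible for $y_r$ with probability at most $t$.

*Step 4: deletion.* Delete a consumer if, for some $y_r$ for which she is eligible, one of her budgets is $(y_r,\sqrt M\varepsilon)$-close to another of her budgets, or to a budget of another consumer eligible for $y_r$. By the second fact and Lemma A.1, this has probability at most
$$T\,t\cdot C'\varepsilon^{M+1}(1+nt)\le C'\Lambda(K_0/n+\tau)\le2C'\Lambda\tau,$$
where $C'$ does not depend on $\tau$. By Lemma A.1, the undeleted consumers eligible for $y_r$ form a consistent set. These $T\le K$ sets cover an expected share of at least
$$F_n(K_0)-(9^{MN}+1+2C'\Lambda)\tau.$$
Take $\tau$ small, and use the larger of the constants from Steps 1 and 2. ∎

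### Proof of Corollary 1

Let $K=An^{\gamma(D)}$ and $\varepsilon=(K/n)^{1/(M+1)}$. Then $K\varepsilon^D=A^{1+D/(M+1)}$.

For item 1, take $D=N(M-1)$. The product of the $N$ budget simplices is covered by $C\varepsilon^{-D}$ sets of diameter $\varepsilon$. Therefore $\Pr(m_\varepsilon<1/K)\le C\varepsilon^{-D}/K$, which is small for large $A$. Under the hypothesis of item 3, $F_n(An^{\gamma(D)})$ is eventually near one for large $A$ and near zero for small $A$. Under the hypothesis of item 2, for $A>0$ and $g\in(0,1)$, $F_n(An^g)$ tends to one if $g>\gamma(D)$ and to zero if $g<\gamma(D)$.

In each case, apply Theorem 1 with arbitrarily small $\eta$, and then Markov's inequality to $\Gamma_n$ or $1-\Gamma_n$. When $D=0$, the lower bound is just $K_n(\alpha)\ge1$. ∎

### Proof of the upper bound in Theorem 2

Since $K_n\le n$, it suffices to show that $\mathbb EK_n\le Ch^{-d}$. Put $a=d+M+1$ and $\varepsilon=c_0h$, with $c_0\le1$ chosen below. Let $\varepsilon_j=2^j\varepsilon$, and let $J$ be the last index with $\varepsilon_J\le1$.

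*Step 1: links.* At level $j\le J$, partition $\mathbb R^d$ into cubes of side $\varepsilon_j$. For each cube $Q$ meeting $\Theta$, choose a reference $y_Q=x_{\theta_Q}$ with $\theta_Q\in Q\cap\Theta$. All demands with parameter in $Q$ are uniformly within $C\varepsilon_j$ of $y_Q$.

Link two consumers at level $j$ if their parameters lie in the same cube $Q$ and they have a pair of $(y_Q,C\varepsilon_j)$-close budgets. Let $G_j$ be the graph of all links of level at most $j$. By Lemma A.1, conditional on the parameter and budgets of one consumer, another given consumer is her neighbour in $G_j$ with probability at most
$$CN^2\varepsilon_j^{a}=\zeta2^{aj}/n,\qquad\zeta=Cc_0^a.\tag{3}$$

*Step 2: few consumers reach high levels.* Put $\ell_j=(j+2)^3$. Let $S_0$ be the whole sample. Let $S_{j+1}$ be the union of the connected components of $G_j[S_j]$ with more than $\ell_j$ members. We claim that, for small $c_0$,
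$$\Pr(i\in S_{j+1}\mid\theta_i,b_i)\le2^{-\ell_j}.\tag{4}$$

Suppose that $i$ lies in a component of $G_j[S_j]$ of size $w>\ell_j$. The graphs $G_l$ increase with $l$. So, for each $1\le l\le j$, this component is a union of components of $G_{l-1}[S_{l-1}]$, each with more than $\ell_{l-1}$ members. Build a spanning tree in stages $l=0,\dots,j$, using edges of $G_l$ at stage $l$ to join the pieces from the previous stage. At most $w/\ell_{l-1}$ edges are added at stage $l\ge1$. The stages $l_f$ of the edges $f$ therefore satisfy
$$\sum_fl_f\le w\sum_{l\ge1}l/\ell_{l-1}\le Cw.$$

There are $\binom{n-1}{w-1}w^{w-2}\le n^{w-1}e^w$ trees on $w$ consumers that contain $i$. Fix a tree and its stages. Integrating (3) from the leaves towards $i$ bounds the probability that all its edges are present by $\prod_f(\zeta2^{al_f}/n)$. Summing over admissible stages,
$$\sum_{(l_f)}\prod_f2^{al_f}\le2^{(a+1)Cw}\sum_{(l_f)}\prod_f2^{-l_f}\le C^w.$$
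Such a tree thus exists with probability at most $\zeta^{w-1}C^w$. For small $c_0$, this is at most $2^{-w}$ for all $w\ge2$. Summing over $w>\ell_j$ proves (4).

*Step 3: the partition.* Within each component of $G_j[S_j]$ having at most $\ell_j$ members, number the members. Group the consumers of $S_j\setminus S_{j+1}$ by their number and their level-$j$ cube $Q$. Move into a singleton each of these consumers who has two $(y_Q,C\varepsilon_j)$-close budgets of her own. Make the members of $S_{J+1}$ singletons as well.

No two members of a group are linked, so every group is consistent by Lemma A.1. Using (4), and reading $2^{-\ell_{j-1}}$ as $1$ when $j=0$,
$$\mathbb EK_n\le\sum_{j\le J}C\ell_j\varepsilon_j^{-d}+\sum_{j\le J}CnN^2\varepsilon_j^{M+1}2^{-\ell_{j-1}}+n2^{-\ell_J}.$$
Both sums are at most $C\varepsilon^{-d}$, since $nN^2\varepsilon^{M+1}=c_0^a\varepsilon^{-d}$. The last term is at most $Cn2^{-a(J+1)}\le Cn\varepsilon^a\le C$. ∎

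### Two lemmas on conflicts

**Lemma B.1 (Conflict probability).** *Let Assumptions 1–3 hold, let $p,p'$ be independent budgets, and put $r=|\theta-\theta'|$. The observations $(p,x_\theta(p))$ and $(p',x_{\theta'}(p'))$ conflict with probability at least $cr^{M+1}$. Conditional on either budget, they conflict with probability at most $Cr^{M+1}$.*

*Proof.* Assume $r>0$. Both observations are within $Cr$ of the reference $x_\theta$, so the upper bound follows from Lemma A.1.

By Assumption 3, the function $g=x_{\theta'}-x_\theta$ is $Cr$-Lipschitz and has maximum norm at least $cr$. Hence $|g|\ge cr$ on a ball of radius $c$ lying at distance at least $c$ from the boundary of $B$. Fix $p$ in this ball, and write $q=x_\theta(p)$ and $\Delta=g(p)$. Since $p\cdot\Delta=0$, the vector $v_0=\Delta-(\Delta\cdot q)p$ satisfies
$$v_0\cdot q=0,\qquad v_0\cdot\Delta=|\Delta|^2,\qquad|v_0|\le C|\Delta|.$$
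For a small constant $\tau$, consider the budgets $p'=p+w$, where $w=v-sp$ and
$$v\cdot q=0,\qquad|v-\tau v_0|\le\tau|\Delta|/2,\qquad0<s<\tau|\Delta|^2/4.$$
They satisfy $|w|\le C\tau|\Delta|$, so they lie in $B$. They fill a volume of at least $cr^{M+1}$. Each has $p'\cdot q=1-s<1$. Moreover,
$$p\cdot x_{\theta'}(p')=1-w\cdot x_{\theta'}(p')\le1+s-w\cdot\Delta+L|w|^2<1+\tau|\Delta|^2\big(\tfrac14-\tfrac12+C\tau\big)\le1.$$
So each of them gives a conflict. ∎

We use Suen's inequality in the following form (Janson, 1998). Let finitely many indicators $I_f$ be indexed by the vertices of a graph, such that any two disjoint subfamilies with no edge between them are independent. Put
$$\lambda=\sum_f\mathbb EI_f,\qquad\lambda_2=\sum_{\{f,f'\}:f\sim f'}\mathbb EI_fI_{f'},\qquad\lambda_*=\max_f\sum_{f'\sim f}\mathbb EI_{f'}.$$
Then $\Pr(\text{all }I_f=0)\le\exp(-\lambda+\lambda_2e^{2\lambda_*})$.

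**Lemma B.2 (Dispersed sets conflict).** *Let $S$ be a given set of $k$ consumers, and use $N'\in[N/2,N]$ specified observations of each. Conditional on the parameters, these observations are free of conflicts with probability at most $\exp(-ckNH(S))$.*

*Proof.* Write $r_{ij}=|\theta_i-\theta_j|$. Let $f$ range over pairs of observations belonging to two consumers $i,j$ with $r_{ij}>0$. Let $I_f$ indicate that the pair conflicts and that an independent coin succeeds, with success probability
$$\tau\min\{1,(kNr_{ij}^{M+1})^{-1}\}.$$
Join two pairs if they share an observation. Each pair has at most $2kN$ neighbours.

By Lemma B.1, $I_f$ has conditional mean at most $C\tau/(kN)$ given either of its observations. Two adjacent indicators are independent given their shared observation. Therefore $\lambda_*\le C\tau$ and $\lambda_2\le C\tau\lambda$. For a small constant $\tau$, Suen's inequality gives the bound $e^{-\lambda/2}$. By Lemma B.1 again,
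$$\lambda\ge cN^2\sum_{i<j}\min\{r_{ij}^{M+1},(kN)^{-1}\}\ge ckNH(S).\qquad∎$$

### Proof of Theorem 3

For item 2, apply Lemma B.2 and a union bound. For large $C$, the failure probability is at most $\sum_{k\ge2}n^k\,n^{-2k}\le1/n$.

For item 1, put $k_0=nh^d$, $\sigma=\eta/(4A)$ and $\beta=\eta/8$. We use the identities
$$k_0N^2h^{M+1}=1,\qquad\frac nk(kN^2)^{-d/(M+1)}=\Big(\frac{k_0}k\Big)^{1+d/(M+1)}.\tag{5}$$
Constants written $C_*$ may depend on $A$ and $\eta$, but not on $R$, $n$ or $N$.

*Step 1: informative consumers.* The function $x_\theta-x_{\theta'}$ is $C|\theta-\theta'|$-Lipschitz. So if budgets $b_1,\dots,b_{N_2}$ form a sufficiently fine net of $B$, then
$$\max_{s\le N_2}|x_\theta(b_s)-x_{\theta'}(b_s)|\ge c|\theta-\theta'|\quad\text{for all }\theta,\theta'.\tag{6}$$
Call a consumer *informative* if her first $N_2$ budgets form such a net. Choose $N_2$ so that this fails with probability at most $\eta^2/8$. With probability at least $1-\eta/2$, at most $\eta n/4$ consumers are uninformative. Remove them from all sets. By (6), for the first $N_2$ observations, the informative consumers form an $(\varepsilon,C\varepsilon^d)$-thin set for every $\varepsilon$. Require $N_1\ge2N_2$.

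*Step 2: reduction to spread sets.* Sets with fewer than $\sigma k_0$ members contain at most $A\Psi\sigma k_0\le\eta n/4$ consumers in total. A singleton is its own centre. Call a set of size $k\ge\max\{2,\sigma k_0\}$ *spread* if, for every $\theta\in\Theta$, more than $2\beta k$ of its members are farther than $Rh$ from $\theta$. The remaining sets that are not spread have centres with at most $\eta n/4$ exceptions in total.

It remains to show that, with probability at least $1-\eta/2$, any disjoint consistent spread sets contain at most $\eta n/4$ consumers. Put $r_k=(kN)^{-1/(M+1)}$, and fix a large constant $u$.

*Step 3: widely spread sets.* Consider first the spread sets in which every member is farther than $r_k$ from more than $\beta k$ members. These have $H(S)\ge\beta$. Apply Lemma A.3(1) to the first $N_2$ observations. Then apply Lemma B.2 to the other observations, which are independent of the first given the parameters. The expected number of such consistent sets of $k$ informative consumers is at most
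$$\Big(\frac{en}k\Big)^k\big(C_*k^{-d/(M+1)}\big)^ke^{-c\beta kN}\le\big(C_*N^{2d/(M+1)}e^{-c\beta N}\big)^k.$$
Here we used (5) and $k\ge\sigma k_0$. For large $N_1$, the right side is at most $e^{-uk}$.

*Step 4: the other spread sets.* Any other spread set has a subset $S'$ of size $k'\ge(1-\beta)k$ and diameter at most $2r_k$. We have $k'\ge\max\{2,\sigma k_0/2\}$. Every member of $S'$ is farther than $Rh$ from at least $\beta k'$ members of $S'$.

On $S'$, $k'Nr_{ij}^{M+1}\le2^{M+1}$, so the truncation in $H(S')$ costs only a constant factor. By Lemma B.2, the conditional probability that a given set with these properties is consistent is at most $\exp(-cN^2\sum_{i,j\in S'}r_{ij}^{M+1})$. The double sum is at least $\beta k'^2(Rh)^{M+1}$. It is also at least $k'\min_j\sum_ir_{ij}^{M+1}$. Averaging these two bounds and using (5), the conditional probability is at most
$$\exp(-c\beta\sigma R^{M+1}k')\sum_{j\in S'}\prod_{i\in S'\setminus\{j\}}\exp(-ck'N^2r_{ij}^{M+1}).$$
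Given $\theta_j$, each factor in the product has expectation at most $C(k'N^2)^{-d/(M+1)}$, because the parameter density is bounded. Also $k'\binom n{k'}\le n(2en/k')^{k'-1}$. By (5), the expected number of consistent sets $S'$ of size $k'$ is at most
$$nC_*^{k'}\exp(-c\beta\sigma R^{M+1}k').$$
For large $R$, this is at most $ne^{-uk'}$.

*Step 5: conclusion.* Disjoint spread sets give distinct sets $S'$, and $k\le2k'$. So the total size of any family of disjoint consistent spread sets is bounded by one random variable, whose expectation is at most
$$\sum_{k\ge2}ke^{-uk}+\sum_{k'\ge2}2k'ne^{-uk'}.$$
For large $u$, this is at most $\eta^2n/8$. Markov's inequality completes the proof. ∎

### Proof of the lower bound in Theorem 2

We may assume $\eta<1/2$.

*Step 1: counting pairs.* Suppose that $K$ balls of radius $r$ contain the parameters of at least $n/2$ consumers. By the Cauchy–Schwarz inequality, at least $n^2/(4K)$ ordered pairs $(i,j)$, including those with $i=j$, have $|\theta_i-\theta_j|\le2r$. The expected number of such pairs is at most $n+Cn^2r^d$. So for each fixed $r$, with probability at least $1-\eta$, every such cover satisfies
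$$K\ge c\eta\min\{n,r^{-d}\}.\tag{7}$$

*Step 2: long panels.* Apply Theorem 3(1) with $A=1$, and (7) with $r=Rh$. For $N\ge N_1$, with probability at least $1-2\eta$, either $K_n>\Psi$ or $K_n\ge c\eta\min\{n,(Rh)^{-d}\}$. In both cases $K_n\ge c_\eta\Psi$.

*Step 3: short panels.* Let $N_0\le N<N_1$, and use only the first $N_0$ observations. By continuity of the Jacobian, (6) holds with $N_0$ in place of $N_2$ when $\theta,\theta'$ lie in a certain small ball and each $b_s$ lies in a certain small ball. The consumers whose parameter and budgets lie in these balls form a set $E$ of fixed probability $\pi>0$. This set is $(\varepsilon,C\varepsilon^d)$-thin for every $\varepsilon$.

For large $n$, the set $E$ contains at least $\pi n/2$ consumers with probability at least $1-\eta$. Take $K=\lfloor c_1n^{\gamma(d)}\rfloor$ and $\varepsilon=(K/n)^{1/(M+1)}$. Then $K\varepsilon^d\le c_1^{1+d/(M+1)}$. For small $c_1$, Lemma A.3(2), applied with $\min\{\eta,\pi/2\}$, gives $K_n>K$ with probability at least $1-2\eta$. Since $\Psi\le N_1^2n^{\gamma(d)}$, this is the required bound. Bounded $n$ is covered by $K_n\ge1$. Rescale $\eta$. ∎

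### Proof of Corollary 2

A $\varrho$-ball of radius $\varepsilon$ has probability at most $C\varepsilon^{M+1}\varepsilon^{M-1}$. So (2) holds for the whole population with $t=C\varepsilon^{M-1}$. The proof of Lemma A.3(2) then gives the lower bound, with $\varepsilon=(K/n)^{1/(M+1)}$ and $K=\lfloor cn^{(M-1)/(2M)}\rfloor$.

For the upper bound, fix a small $\lambda>0$. For $\theta$ in the unit simplex, define
$$y_\theta(p)=\frac{\theta-\lambda p}{p\cdot(\theta-\lambda p)},\qquad V_\theta(p)=\frac\lambda2|p|^2-\theta\cdot p.$$
The denominators are bounded above and away from zero. Also
$$V_\theta(p)-V_\theta(p')=\frac\lambda2|p-p'|^2-(\theta-\lambda p')\cdot(p-p').$$
So the maps $y_\theta$ are regular with common constants, and they are Lipschitz in $\theta$. Every observation satisfies $q=y_\theta(p)$ for
$$\theta=\lambda p+(1-\lambda\mathbf 1\cdot p)\,\frac q{\mathbf 1\cdot q}.$$
For fixed $p$, the map from expenditure shares to $\theta$ is uniformly bi-Lipschitz. Hence $(\theta,p)$ has a bounded joint density, and (3) holds with $d=M-1$. The rest of the proof of the upper bound in Theorem 2 applies unchanged. Each $\theta_i$ is computed from the data, and the construction needs only the connected components of $O(\log n)$ graphs. ∎

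### Proof of Corollary 3

For item 1, $n^{-2}\sum_{i,j}\delta_{ij}\le\Gamma_n(1)$. Without atoms, $m_\varepsilon\to0$ almost surely, so $F_n(C)\to0$ for every $C$. Apply Theorem 1.

For item 2, each step of the Houtman–Maks rule removes at least a share $1/K_n$ of the remaining consumers. Its first $\lceil K_n\log(1/\eta)\rceil$ blocks thus leave at most $\eta n$ consumers. By Theorem 2, with probability at least $1-\eta$, these blocks number at most $A\Psi$ for a constant $A=A(\eta)$. Apply Theorem 3(1) to them.

A block with $v$ members farther than $Rh$ from its centre contributes at most $2v$ to $\sum_{i,j}\tilde\delta_{ij}\mathbf 1\{|\theta_i-\theta_j|>2Rh\}$. The whole sum never exceeds $n$. Its expectation is therefore at most $5\eta n$, and we rescale $\eta$ and $R$.

Finally, $\sum_i\tilde\delta_{ii}$ is the number of blocks. For every $\eta$, this is at most $K_n\log(1/\eta)+1+\eta n$. By Theorem 2, its expectation is $o(n)$ when $\Psi=o(n)$. ∎
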